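# Theories of Frege structure beyond Feferman's system $\mathsf T_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi found five theories of Frege structure that are proof-theoretically equivalent to Feferman's $\mathsf T_0$. He asked about their extensions by a Mahlo principle and by a stronger principle of Jäger and Strahm, and about counterparts over Peano arithmetic. We answer these questions at every finite type. With universes closed under operations of type $n$, each of the five theories is equivalent to Kripke–Platek set theory with $\Pi_{n+1}$ reflection on admissible sets. Over Peano arithmetic, the same strengths are obtained by adding a reflection schema to Cantini's $\mathsf{VF}$. Finally, a uniform version of that schema gives Frege structures the exact strength of $\Pi^1_{k+2}\text{-}\mathsf{CA}+\mathsf{BI}$ for every $k$, and in the limit that of full second-order arithmetic.

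## 1. Introduction

A *Frege structure* in the sense of Aczel [1] is a model of the $\lambda$-calculus with a self-applicable notion of truth. Its propositional functions, or *classes*, play much the same role as the names of Feferman's explicit mathematics [7]. Cantini [5] and Kahle [16] studied *universes*, which are classes that themselves behave as truth predicates. Hayashi [11] proved that five theories with universes,
$$\mathsf{KFUPI},\quad \mathsf{PTUPI},\quad \mathsf{KFLU},\quad \mathsf{PTLU},\quad \mathsf{VFU},$$
are proof-theoretically equivalent to $\mathsf T_0$, and hence to $\mathsf{KPi}$. He left three problems: to determine the effect of a Mahlo principle, to transfer the stronger principle of Jäger and Strahm [14] to Frege structures, and to find corresponding systems over Peano arithmetic.

Our results are shown in Table 1, where $\mathsf S$ is any of the five theories. The system $\mathsf S_n$ has universes closed under operations of type $n$. Type 1 is the Mahlo principle, and type 2 is the analogue of the Jäger–Strahm principle. The system $\mathsf{VFR}_n$ extends Cantini's $\mathsf{VF}$ by reflection, and $\mathsf{UR}_k$ is a uniform reflection schema. The theories in each row are equivalent. The entry $\mathsf S_0$ is Hayashi's theorem.

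**Table 1.** Truth theories and their strength

| Frege structure | Truth over $\mathsf{PA}$ | Set theory or second-order arithmetic |
|---|---|---|
| $\mathsf S^*+\bigcup_k\mathsf{UR}_k$ | | $\mathsf Z_2$ |
| $\mathsf S^*+\mathsf{UR}_k$ | | $\Pi^1_{k+2}\text{-}\mathsf{CA}+\mathsf{BI}$ |
| $\mathsf S_n\ (n\ge2)$ | $\mathsf{VFR}_n$ | $\mathsf{KP}+\Pi_{n+1}\text{-}\mathsf{Ref}$ |
| $\mathsf S_1$ | $\mathsf{VFR}_1$ | $\mathsf{KPM}$ |
| $\mathsf S_0=\mathsf S$ | $\mathsf{VFR}_0$ | $\mathsf{KPi}$ |

These results also bear on the search for strong axiomatic theories of truth. Over $\mathsf{PA}$, the closest predecessor is Fujimoto's $\mathsf{Aut(VF)}$ [8], which is weaker than $\mathsf T_0$. Schindler [19] reaches the consistency strength of $\mathsf Z_2$, but with a disquotational theory. The systems below retain the compositional or supervaluational axioms and add only the existence of universes.

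The main difficulty is the lower bound of $\mathsf S_n$. Its universe axiom applies only to operations that are already known to be total, so existential statements must first be turned into operations. We do this by a selection argument in the spirit of Gandy [9] and of Harrington's analysis of the superjump [10]. The link between higher types, reflection and non-monotone induction is due to Richter and Aczel [17]. In explicit mathematics, related lower bounds were obtained through intuitionistic theories by Tupailo [21] for the Mahlo principle and by Sato [18] for $\mathsf T_0$. Our interpretations are direct and use no ordinal analysis. Our models follow the non-monotone constructions of Jäger and Studer [15], Kahle [16] and Hayashi [11].

Section 2 fixes the theories and collects the tools. Section 3 treats universes of finite type, Section 4 the systems over $\mathsf{PA}$, and Section 5 uniform reflection. Throughout, two theories are called *equivalent* if each interprets the other by an interpretation that preserves arithmetical statements.

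## 2. Technical preliminaries

### 2.1. Theories of Frege structure

The base theory $\mathsf{TON}$ describes a total combinatory algebra with pairs $(x,y)$, projections $(x)_0,(x)_1$, and a predicate $\mathrm N$ for the natural numbers. For $a,b\in\mathrm N$, the term $\mathsf d_{\mathsf N}uvab$ equals $u$ if $a=b$ and $v$ otherwise. Induction on $\mathrm N$ is assumed for all formulas. The theory provides fixed points, terms for the primitive recursive functions, and $\lambda$-abstraction, which we choose to commute with substitution.

We add predicates $\mathrm T,\mathrm U$ and constants $\dot=,\dot{\mathsf N},\dot{\mathsf T},\dot{\mathsf U},\dot\neg,\dot\land,\dot\to,\dot\forall,\mathsf l,\mathsf r$. The code $\ulcorner A\urcorner$ of a formula is obtained by dotting its predicates and connectives, with $\ulcorner\forall xA\urcorner=\dot\forall(\lambda x.\ulcorner A\urcorner)$. In the Strong Kleene schema (KF) and the Aczel–Feferman schema (PT), $\dot{\mathsf T}x$ is read as $x$.

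Put $\mathrm T_u(x):\equiv\mathrm T(ux)$. For a predicate $V$, define *$V$-propositions* and *$V$-classes* by
$$\mathrm P_V(x):\equiv V(x)\lor V(\dot\neg x),\qquad \mathrm C_V(f):\equiv\forall x\,\mathrm P_V(fx).$$
We drop the subscript for $V=\mathrm T$, and write $\mathrm P_u,\mathrm C_u$ for $V=\mathrm T_u$. We also write $x\in a$ for $\mathrm T(ax)$, and $\{x:A\}$ for $\lambda x.\ulcorner A\urcorner$.

**Definition 2.1.** In each schema the *truth axioms for $V$* include consistency, $\neg(V(x)\land V(\dot\neg x))$.

The schemata KF and PT have the clauses $V(\ulcorner A\urcorner)\leftrightarrow A$ for literals $A$ of $\mathsf{TON}$, together with
$$V(\dot\neg\dot\neg x)\leftrightarrow V(x),\qquad V(x\dot\land y)\leftrightarrow V(x)\land V(y),$$
$$V(\dot\neg(x\dot\to y))\leftrightarrow V(x)\land V(\dot\neg y),\qquad V(\dot\forall f)\leftrightarrow\forall x\,V(fx).$$
Their remaining clauses are these equivalences.

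| | KF | PT |
|---|---|---|
| $V(\dot\neg(x\dot\land y))$ | $V(\dot\neg x)\lor V(\dot\neg y)$ | $\mathrm P_V(x)\land\mathrm P_V(y)\land(V(\dot\neg x)\lor V(\dot\neg y))$ |
| $V(x\dot\to y)$ | $V(\dot\neg x)\lor V(y)$ | $V(\dot\neg x)\lor(V(x)\land V(y))$ |
| $V(\dot\neg\dot\forall f)$ | $\exists x\,V(\dot\neg(fx))$ | $\mathrm C_V(f)\land\exists x\,V(\dot\neg(fx))$ |

The supervaluation schema (VF) has the following axioms, for all formulas $A,B$.

- $V(\ulcorner A\urcorner)$, if $A$ is a true literal of $\mathsf{TON}$ or a logical theorem.
- $V(\ulcorner A\to B\urcorner)\land V(\ulcorner A\urcorner)\to V(\ulcorner B\urcorner)$, and $\forall x\,V(\ulcorner A\urcorner)\to V(\ulcorner\forall xA\urcorner)$.
- (Self) $V(x)\leftrightarrow V(\dot{\mathsf T}x)$ and $V(\dot\neg x)\leftrightarrow V(\dot\neg\dot{\mathsf T}x)$.
- (Out) $V(\ulcorner A\urcorner)\to A$.

**Definition 2.2.** Let $f\sqsubset u$ say that $\mathrm T(fx)\to\mathrm T_u(fx)$ and $\mathrm T(\dot\neg(fx))\to\mathrm T_u(\dot\neg(fx))$ for all $x$. The theories $\mathsf{KFU}$, $\mathsf{PTU}$ and $\mathsf{VFU}$ extend $\mathsf{TON}$ by the respective truth axioms for $\mathrm T$ and by the following.

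- If $\mathrm U(u)$, then $\mathrm C(u)$, $\mathrm T_u\subseteq\mathrm T$, and $\mathrm T_u$ satisfies the truth axioms.
- (Lim) $\mathrm C(f)\to\mathrm U(\mathsf lf)\land f\sqsubset\mathsf lf$.

A formula $B$ is *$V$-closed* if it holds of all terms $x\dot=y$ and $\dot{\mathsf N}x$, if $B(y)$ implies $B(\dot\neg y)$, and if it obeys these rules.

| Conclusion | Premise for KF | Premise for PT |
|---|---|---|
| $B(y\dot\land z)$ | $B(y)\land B(z)$, or $B(y)\land V(\dot\neg y)$, or $B(z)\land V(\dot\neg z)$ | $B(y)\land B(z)$ |
| $B(y\dot\to z)$ | $B(y)\land B(z)$, or $B(y)\land V(\dot\neg y)$, or $B(z)\land V(z)$ | $B(y)\land(V(y)\to B(z))$ |
| $B(\dot\forall g)$ | $\forall y\,B(gy)$, or $\exists y\,(B(gy)\land V(\dot\neg(gy)))$ | $\forall y\,B(gy)$ |

**Definition 2.3.** The axiom (UG) says that the forms $x\dot=y$, $\dot{\mathsf N}x$, $\dot\neg x$, $x\dot\land y$, $x\dot\to y$, $\dot\forall x$, $\mathsf lxy$, $\mathsf rxy$ are mutually exclusive and determine their arguments. Consider three induction schemata.

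- (PI) If $B$ is $\mathrm T$-closed, and $\forall z\,B(fz)\to B(\mathsf lfy)$ for all $f,y$, then $\mathrm P\subseteq B$.
- (LU) Let $\mathrm C(f)$ and $u=\mathsf lf$. If $B$ is $\mathrm T_u$-closed and holds of all $fy$ and of all $\mathsf lgy$ in $\mathrm P_u$, then $\mathrm P_u\subseteq B$.
- (LU$^{\rm PT}$) Let $\mathrm C(f)$ and $u=\mathsf lf$. Suppose that $B$ satisfies the right-to-left halves of the PT clauses, with the premise for $y\dot\to z$ replaced by $\mathrm P_u(y)\land(\mathrm T_u(y)\to B(z))$. Suppose also that $B$ holds of all $fy,\dot\neg(fy)$ in $\mathrm T$ and of all $\mathsf lgy,\dot\neg(\mathsf lgy)$ in $\mathrm T_u$. Then $\mathrm T_u\subseteq B$.

The theories $\mathsf{KFUPI}$ and $\mathsf{PTUPI}$ add (UG) and (PI) to $\mathsf{KFU}$ and $\mathsf{PTU}$. The theory $\mathsf{KFLU}$ adds (UG) and (LU) to $\mathsf{KFU}$, and $\mathsf{PTLU}$ adds (UG) and (LU$^{\rm PT}$) to $\mathsf{PTU}$. From now on, $\mathsf S$ is one of these four theories or $\mathsf{VFU}$.

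**Remark 2.4.** We have adjusted the printed definitions of [11] to their evident intent in three places. The truth axioms for $\mathrm T$, used throughout that paper, are listed explicitly, since otherwise $\mathrm T$ and $\mathrm U$ could both be empty. False atomic sentences count as propositions in (PI) and (LU). The compositional axioms of $\mathsf{PTU}$ are relativised to the universe.

For a formula $A$ without $\mathrm U$, let $A^u$ be the result of replacing $\mathrm T$ by $\mathrm T_u$. Such a formula has *rank* $0$ if $\mathrm T$ occurs only positively in it. The formulas of rank $k+1$ are generated by $\land$ and $\forall$ from the formulas of rank $k$ and the implications between them. Every formula without $\mathrm U$ is logically equivalent to one of some rank.

### 2.2. Set theories

We include infinity and the full foundation schema in $\mathsf{KP}$. An *admissible set* is a transitive model of $\mathsf{KP}$. The theory $\mathsf{KP}_n$ adds the schema
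$$\varphi(a)\to\exists z\,(z\text{ is admissible}\land a\in z\land\varphi^z(a))\qquad(\varphi\in\Pi_{n+1}).$$
Thus $\mathsf{KP}_0$ is $\mathsf{KPi}$, $\mathsf{KP}_1$ is $\mathsf{KPM}$, and $\mathsf{KP}_n$ is $\mathsf{KP}+\Pi_{n+1}\text{-}\mathsf{Ref}$ for $n\ge2$. Each $\mathsf{KP}_{n+1}$ proves the consistency of $\mathsf{KP}_n$.

**Fact 2.5** (in $\mathsf{KP}_0$). *Let $\mathfrak A$ be a countable structure, and $B$ a first-order sentence over $\mathfrak A$ with additional predicate symbols. If $B$ holds whenever these symbols denote sets, then it holds whenever they denote definable classes.*

We recall the standard proof, because Section 5 modifies it. Schütte's search tree for $B$ has no infinite path, so it has an ordinal rank function. It is a cut-free derivation whose $\forall$-rule has one premise for each element of $\mathfrak A$. Its initial sequents contain a true literal of $\mathfrak A$ or a complementary pair of literals. Only instances of subformulas of $B$ occur in it, so its soundness for a given class interpretation follows by induction on rank.

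### 2.3. Classes and accessible parts

A formula is *elementary in* $\vec a$ if its atoms are atoms of $\mathsf{TON}$ or have the form $t\in a_i$. Note that every $A^u$ is elementary in $u$.

**Lemma 2.6** (in $\mathsf S$). *Let $V$ be $\mathrm T$, or $\mathrm T_u$ for a universe $u$.*

1. *Every $V$-class $a$ is a class, and $x\in a\leftrightarrow V(ax)$.*
2. *If $A$ is elementary in $V$-classes, then $\{x:A\}$ is a $V$-class whose members are the $x$ satisfying $A$.*
3. *There is a closed term $\mathsf J$ such that, for every $V$-class $a$,*
$$\mathrm C_V(\mathsf Jaf)\leftrightarrow\forall x\in a\ \mathrm C_V(fx).$$
*In that case $(x,y)\in\mathsf Jaf\leftrightarrow y\in fx$ for $x\in a$.*
4. *There is a closed term $\ell$ that is not a class.*

*Proof.* Item 1 follows from $V\subseteq\mathrm T$ and consistency. For item 2, induction on $A$ shows that $A$ implies $V(\ulcorner A\urcorner)$ and that $\neg A$ implies $V(\ulcorner\neg A\urcorner)$. In VF the atoms $t\in a_i$ are handled by (Self).

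For item 3, put $\mathsf Jafz=\dot{\mathsf T}(a(z)_0)\mathbin{\dot\to}\dot{\mathsf T}(f(z)_0(z)_1)$. If $(z)_0\notin a$, this term is in $V$. If $(z)_0\in a$, then in each schema it is in $V$ exactly when $f(z)_0(z)_1$ is, and likewise for the negations.

For item 4, take $\ell$ with $\ell y=\dot\neg\dot{\mathsf T}(\ell y)$. Then $\mathrm T(\ell y)\leftrightarrow\mathrm T(\dot\neg(\ell y))$, so both sides fail by consistency. ∎

Using a primitive recursive pairing $\langle i,j\rangle$ on $\mathrm N$, define
$$a\oplus b:=\mathsf J\{x:x=0\lor x=1\}(\lambda x.\mathsf d_{\mathsf N}abx0),$$
$$\mathsf{sum}(a,f):=\{k:\exists i,j\in\mathrm N\,(k=\langle i,j\rangle\land i\in a\land(i,j)\in\mathsf Jaf)\}.$$
Then $a\oplus b$ is a $V$-class if and only if both $a$ and $b$ are. Also, $\mathsf{sum}(a,f)$ is a $V$-class whenever $a$ and all $fi$ with $i\in a$ are.

Write $y<_bx$ for $(y,x)\in b$. Call $A$ *progressive* if $\forall x\,(\forall y<_bx\,A(y)\to A(x))$. The next lemma is essentially in [11]. Its two arguments go back to Burgess [3] and Jäger, Kahle and Studer [13], and to Cantini [4], respectively.

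**Lemma 2.7** (in $\mathsf S$). *There is a closed term $\mathsf{acc}$ such that, for every class $b$, the term $\mathsf{acc}\,b$ is a progressive class contained in every progressive formula.*

*Proof.* *KF and PT.* Put $b'=\lambda z.\dot\neg\dot\neg(bz)$ and $u=\mathsf lb'$, so that $b$ is a $u$-class. Take $t$ with $tx=\dot\forall(\lambda y.\,b(y,x)\dot\to ty)$, and put $\mathsf{acc}\,b=\lambda x.u(tx)$. This is a class. It is progressive because $\mathrm T_u(tx)\leftrightarrow\forall y<_bx\ \mathrm T_u(ty)$.

Let $A$ be progressive, and let $B(w)$ be the conjunction of
$$\forall x\,(w=tx\land\mathrm T_u(tx)\to A(x)),$$
$$\forall x,y\,(w=(b(y,x)\dot\to ty)\land y<_bx\land\mathrm T_u(ty)\to A(y)).$$
By (UG), $B$ holds of everything that is not of the form $\dot\forall g$ or $y\dot\to z$. This includes the values of $b'$. So, for each induction schema, only the rules for $\dot\forall$ and $\dot\to$ need checking.

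Suppose $\dot\forall g=tx$ and $\mathrm T_u(tx)$. All $gy$ are true, so the premise of the rule must be $\forall y\,B(gy)$. This gives $A(y)$ for all $y<_bx$, and hence $A(x)$. Next suppose $w=b(y,x)\dot\to ty$ with $y<_bx$ and $\mathrm T_u(ty)$. The antecedent is true in $u$, so every possible premise yields $B(ty)$, and hence $A(y)$. The induction schema now gives $B(tx)$, and so $A(x)$, whenever $\mathrm T_u(tx)$.

*VF.* Suppose that $b$ is a $V$-class and that $A$ is progressive by logic alone. Then $V(\ulcorner A(x)\urcorner)$ is progressive as well. Indeed, if $V(\ulcorner A(y)\urcorner)$ for all $y<_bx$, then $V(\ulcorner y<_bx\to A(y)\urcorner)$ for all $y$, and we apply the axioms for $\forall$ and logic.

The formula
$$I(b,x):\equiv\forall g\,(\mathrm T(g\,\cdot)\text{ is progressive}\to\mathrm T(gx))$$
is progressive by logic. Hence $\mathsf{acc}\,b=\lambda x.\mathsf lb\ulcorner I(b,x)\urcorner$ is a progressive class. Given $A$, let $A'(x)$ say that $A(x)$ holds if $A$ is progressive. Then $A'$ is progressive by logic, so $\mathrm T(g\,\cdot)$ is progressive for $g=\{x:A'(x)\}$. If $\mathrm T(\ulcorner I(b,x)\urcorner)$, two uses of (Out) give $A'(x)$. ∎

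Regard the intersections of classes with $\mathrm N$ as sets of numbers. They satisfy arithmetical comprehension. By Lemma 2.7, such a relation $b$ is well-founded exactly when its field lies in $\mathsf{acc}\,b$, and it then supports induction for all formulas.

Apply $\mathsf{acc}$ to the disjoint union of the relations recursive in $a\cap\mathrm N$. This gives a term $\mathsf{hj}$ such that, for every class $a$, the class $\mathsf{hj}\,a$ is the hyperjump of $a\cap\mathrm N$. Thus $\mathsf S$ proves $\Pi^1_1$ comprehension, and bar induction for all formulas.

### 2.4. Levels of the constructible hierarchy

In this subsection we work in any theory whose sets of numbers satisfy $\Pi^1_1$ comprehension, with ordinary induction and bar induction for all formulas. We use the following standard material; see [2], [12] and [20, Sections VII.3–VII.4].

**Fact 2.8.** *Well-founded trees interpret a set theory with foundation for all formulas, in which every set belongs to an admissible set and the $L_\alpha$ exist and satisfy condensation. For a set $X$ of numbers, the ordinal $h(X):=\omega_1^X$ is admissible. The function $h$ is monotone under Turing reducibility, its values are unbounded, and $h(\mathsf{hj}\,X)>h(X)$.*

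A *level* is an ordinal above $\omega$ that is admissible or a limit of admissibles. We add a formal top element $\infty$, with $L_\infty=L$. A *limit* is a limit of levels or $\infty$. We write $\alpha\models\rho$ for $L_\alpha\models\rho$, and identify $\in$-sentences with numbers. Let $|\rho|$ be the least level satisfying $\rho$, or $\infty$ if there is none. Put
$$D_\alpha=\{\rho:|\rho|<\alpha\}.$$
If $\alpha$ is a limit and $\rho$ is $\Sigma_1$, then $\alpha\models\rho$ if and only if $\rho\in D_\alpha$. The set $D_{h(X)}$ is uniformly $\Pi^1_1$ in $X$.

Each level defines the smaller levels and their satisfaction relations in a uniform $\Delta_1$ way. We can therefore form the following sentences.

- $\rho\lhd\sigma$ says that $\rho$ holds and that $\sigma$ holds neither here nor at a smaller level. So $|\rho\lhd\sigma|=|\rho|$ if $|\rho|<|\sigma|$, and $|\rho\lhd\sigma|=\infty$ otherwise.
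- For a recursively enumerable set $W$ of sentences, $\rho_W$ says that each member of $W$ holds at a smaller level. So $\alpha\models\rho_W$ if and only if $W\subseteq D_\alpha$.

A *name* is a pair $\nu=\langle\rho,\varphi\rangle$. The $\Sigma_1$ formula $\mathrm{Den}(\nu,x)$ says that $|\rho|$ exists and that $\varphi$ defines $x$ in $L_{|\rho|}$.

Let $\mathcal P_0$ be the set of $\Sigma_1$ sentences, and for $k\ge1$ let $\mathcal P_k$ be the set of $\Pi_{k+1}$ sentences. To $\theta=\forall x\,\chi(x)\in\mathcal P_k$ and a name $\nu$ we assign, primitive recursively, sentences $\theta_\nu\in\mathcal P_{k-1}$ and $\rho_\nu\in\mathcal P_0$. Up to normal form they are as follows.

- If $k=1$, then $\theta_\nu$ is $\exists x\,\mathrm{Den}(\nu,x)$, and $\rho_\nu$ is $\exists x\,(\mathrm{Den}(\nu,x)\land\chi(x))$.
- If $k\ge2$, then $\theta_\nu$ is $\exists x\,\mathrm{Den}(\nu,x)\land\forall x\,(\mathrm{Den}(\nu,x)\to\neg\chi(x))$, and $\rho_\nu$ is $\bot$.

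For a predicate $D$ of sentences, put
$$\Phi_0(\theta,D):\equiv\theta\in D,\qquad\Phi_k(\theta,D):\equiv\forall\nu\,(\Phi_{k-1}(\theta_\nu,D)\to\rho_\nu\in D).$$

Now fix $n$.

**Definition 2.9.** Let $\alpha$ be a level or $\infty$.

- A *tag of the first kind* for $\alpha$ is a recursively enumerable $W\subseteq D_\alpha$ such that $W\not\subseteq D_\beta$ for every level $\beta<\alpha$.
- If $n\ge1$ and $\alpha$ is a limit, a *tag of the second kind* for $\alpha$ is a $\theta\in\mathcal P_n$ that holds at $\alpha$ and at no admissible limit below $\alpha$.

**Lemma 2.10.** *Assume that no level is a model of $\mathsf{KP}_n$.*

1. *Every level has the form $|\rho|$.*
2. *Every level has a tag, and so does $\infty$ unless $L\models\mathsf{KP}_n$. The tag can be taken of the first kind except at admissible limits.*
3. *For limits $\alpha$, $k\le n$ and $\theta\in\mathcal P_k$, we have $\alpha\models\theta$ if and only if $\Phi_k(\theta,D_\alpha)$.*

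*Proof.* If $|\rho|<\infty$, every element of $L_{|\rho|}$ is definable there. Indeed, the definable elements collapse to a level satisfying $\rho$, which can only be $|\rho|$.

We argue by induction on $\alpha$, assuming item 1 below $\alpha$. The first level has the tag $\emptyset$, and the level following $|\rho|$ has the tag $\{\rho\}$. Let $\alpha$ be a limit. Every element of $L_\alpha$ is then denoted in $L_\alpha$ by a name, which gives item 3 by induction on $k$.

If $L_\alpha$ is not admissible, collection fails for some true statement $\forall x\in a\,\exists y\,\psi(x,y,p)$ with $\psi\in\Delta_0$. Choose $\rho\in D_\alpha$ with $a,p\in L_{|\rho|}$, and names for $a$ and $p$. For each formula $\varphi$, form the $\Sigma_1$ sentence saying that $|\rho|$ exists, that these names denote, and that $\exists y\,\psi(x,y,p)$ holds if $\varphi$ defines an element $x$ of $a$ in $L_{|\rho|}$. These sentences form a recursively enumerable $W\subseteq D_\alpha$. If $W\subseteq D_\beta$ for some $\beta<\alpha$, then $L_\beta$ would collect the witnesses. So $W$ is a tag.

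If $L_\alpha$ is admissible but not a model of $\mathsf{KP}_n$, then $n\ge1$ and reflection fails for some true $\varphi(a)\in\Pi_{n+1}$. Let $\nu$ name $a$. The sentence saying that $\nu$ denotes and that its denotation satisfies $\varphi$ is a tag of the second kind.

Finally, a level with tag $W$ equals $|\rho_W|$. An admissible limit with tag $\theta$ is the least level satisfying $\theta$ together with the sentence expressing that it is an admissible limit. ∎

**Corollary 2.11.** *Suppose the theory proves that, if no level is a model of $\mathsf{KP}_n$, then $\infty$ has no tag. Then it interprets $\mathsf{KP}_n$, preserving arithmetical statements.*

*Proof.* Use the least level that is a model of $\mathsf{KP}_n$ if there is one, and $L$ otherwise. ∎

## 3. Extension by universes of finite type

### 3.1. System $\mathsf S_n$

For a predicate $V$, define the finite types over its classes by
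$$\tau_0^V(f):\equiv\mathrm C_V(f),\qquad\tau_{k+1}^V(f):\equiv\forall x\,(\tau_k^V(x)\to\tau_k^V(fx)).$$
The formula $\tau_k(f)$ has rank $k$. Every type is inhabited, by a constant function whose final value is the empty class $\emptyset$.

New universes will have the form $\mathsf rc$, so the induction schemata must allow for them. Let $\mathsf S^*$ be $\mathsf S$ with two amendments. In (PI), $B$ must also hold of $\mathsf rcy$ whenever $\mathrm U(\mathsf rc)$. In (LU) and (LU$^{\rm PT}$), the terms $\mathsf rcy$ are treated like $\mathsf lgy$. The theory $\mathsf{VFU}$ is unchanged. The proof of Lemma 2.7 applies to $\mathsf S^*$ as it stands.

**Definition 3.1.** Let $\mathsf S_0=\mathsf S$. For $n\ge1$, the theory $\mathsf S_n$ is $\mathsf S^*$ with the following axioms for $1\le k\le n$, where $u$ abbreviates $\mathsf r(\bar k,a,f)$:
$$\mathrm C(a)\land\tau_k(f)\to\mathrm U(u)\land a\sqsubset u\land\tau_k^u(f).\tag{Uni$_k$}$$

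Thus (Uni$_1$) is the Mahlo principle: an operation from classes to classes also maps the classes of some universe to classes of that universe. The axiom (Uni$_2$) is modelled on the type-two principle of [14].

### 3.2. Lower bound of $\mathsf S_n$

We work in $\mathsf S_n$ and assume that no level is a model of $\mathsf{KP}_n$. The aim is a term that, given $\sigma$ with $|\sigma|<\infty$, produces a class $a$ with $h(a)>|\sigma|$. Here $h(a)$ means $h(a\cap\mathrm N)$. The term will try all tags in turn. It is arranged so that an incorrect tag still produces a class.

By Kleene's normal form theorem there is a term $\mathsf{th}$ such that $\mathsf{th}\,a$ is elementary in $\mathsf{hj}\,a$ and has extension $D_{h(a)}$. Put
$$\mathsf{chk}(a,\rho):=a\oplus\mathsf J\{x:\rho\notin\mathsf{th}\,a\}(\lambda x.\ell).$$
If the $V$-classes are closed under $\mathsf{hj}$, Lemma 2.6 gives
$$\mathrm C_V(\mathsf{chk}(a,\rho))\leftrightarrow\mathrm C_V(a)\land|\rho|<h(a).\tag{1}$$
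Next put
$$\mathsf{all}_k(g,f):=\lambda z\,x_{k-1}\ldots x_0.\ \mathsf J\{\nu:\mathrm N(\nu)\land z=g\nu\}f.$$
Since all types are inhabited, Lemma 2.6(3) gives
$$\tau_{k+1}^V(\mathsf{all}_k(g,f))\leftrightarrow\forall\nu\in\mathrm N\,(\tau_k^V(g\nu)\to\mathrm C_V(f\nu)).\tag{2}$$

Given a sentence $\sigma$ and an object $Y$, say that $Y$ *serves* $\rho$ if $Y\rho$ is a class and $|\sigma\lor\rho|<h(Y\rho)$. We code potential tags of both kinds by natural numbers.

**Lemma 3.2.** *There is a closed term $\mathsf{step}$ with the following properties. Let $\alpha=|\sigma|\le\infty$, and suppose that $Y$ serves every $\rho\in D_\alpha$.*

1. *If $Y$ serves every sentence, then $\mathsf{step}(t,\sigma,Y)$ is a class for every $t\in\mathrm N$.*
2. *If $t$ is a tag for $\alpha$, then $\mathsf{step}(t,\sigma,Y)$ is a class and $h(\mathsf{step}(t,\sigma,Y))\ge\alpha$.*

*Proof.* If $t$ codes a recursively enumerable set $W$, put $\mathsf{step}(t,\sigma,Y)=\mathsf{sum}(W,Y)$. In both items this is a class. In item 2, its value under $h$ is a level above all $|\rho|$ with $\rho\in W$, so it is at least $\alpha$.

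Now let $n\ge1$ and let $t$ code $\theta\in\mathcal P_n$. Define
$$\mathsf{low}\,\rho:=\mathsf{chk}(Y\rho,\rho\lhd\sigma),\qquad\mathsf{srv}\,\rho:=\mathsf{chk}(Y\rho,\sigma\lor\rho).$$
By (1), $\mathsf{low}\,\rho$ is a class exactly when $\rho\in D_\alpha$, and $\mathsf{srv}\,\rho$ is a class exactly when $Y$ serves $\rho$. Define further
$$G_0:=\mathsf{low},\qquad G_k\theta':=\mathsf{all}_{k-1}(\lambda\nu.G_{k-1}\theta'_\nu,\ \lambda\nu.\mathsf{low}\,\rho'_\nu),$$
$$F:=\mathsf{all}_{n-1}(\lambda\nu.G_{n-1}\theta_\nu,\ \lambda\nu.\mathsf{srv}\,\rho_\nu),$$
where $\theta'_\nu,\rho'_\nu$ are the sentences assigned to $\theta'\in\mathcal P_k$. Write $D^V=\{\rho:\mathrm C_V(\mathsf{low}\,\rho)\}$. By (2) and induction on $k$, $\tau_k^V(G_k\theta')$ is equivalent to $\Phi_k(\theta',D^V)$. Hence
$$\tau_n^V(F)\leftrightarrow\forall\nu\,(\Phi_{n-1}(\theta_\nu,D^V)\to\mathrm C_V(\mathsf{srv}\,\rho_\nu)).\tag{3}$$
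Finally, put
$$\mathsf{cl}\,a:=\mathsf{hj}\,a\oplus\mathsf J\{\rho:\mathrm N(\rho)\land(\rho\lhd\sigma)\in\mathsf{th}\,a\}Y,$$
$$F^*:=\lambda x_{n-1}\ldots x_0.\,(Fx_{n-1}\ldots x_0\oplus\mathsf{cl}\,x_0),\qquad u:=\mathsf r(\bar n,\emptyset,F^*),$$
$$\mathsf{step}(t,\sigma,Y):=\mathsf{sum}(\{\rho:\mathrm N(\rho)\land\mathrm C_u(Y\rho)\},Y).$$
Note that $\tau_n^V(F^*)$ is equivalent to $\tau_n^V(F)\land\tau_1^V(\mathsf{cl})$.

*The result is a class.* We have $\tau_1(\mathsf{cl})$, because the index class in $\mathsf{cl}\,a$ is contained in $D_\alpha$. In item 1, every $\mathsf{srv}\,\rho$ is a class, so (3) gives $\tau_n(F)$. In item 2, $\Phi_n(\theta,D_\alpha)$ holds by Lemma 2.10(3), and (3) again gives $\tau_n(F)$. So in both cases $u$ is a universe with $\tau_n^u(F^*)$. The index set of the final sum is elementary in $u$, and its summands are $u$-classes. Hence the sum is a class.

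*The bound in item 2.* The $u$-classes are closed under $\mathsf{cl}$, hence under $\mathsf{hj}$. Let $\beta$ be the least level above $h(a)$ for all $u$-classes $a$, or $\infty$ if there is none. Then $\beta$ is a limit. Closure under $\mathsf{cl}$ and Lemma 2.6(3) give
$$\rho\in D_\alpha\cap D_\beta\ \Longrightarrow\ \mathrm C_u(Y\rho).\tag{4}$$
If $\beta\ge\alpha$, the sum includes $Y\rho$ for every $\rho\in D_\alpha$. Since $\alpha$ is a limit, Lemma 2.10(1) gives the required bound.

Suppose instead that $\beta<\alpha$. We claim that
$$\mathrm C_u(\mathsf{low}\,\rho)\leftrightarrow\rho\in D_\beta\leftrightarrow\mathrm C_u(\mathsf{srv}\,\rho).$$
If $\rho\in D_\beta$, both terms are $u$-classes by (1) and (4). If either term is a $u$-class, then (1) gives $|\rho|<h(Y\rho)<\beta$; for $\mathsf{srv}$ this uses $|\sigma|>\beta$. This proves the claim.

Now (3) for $V=\mathrm T_u$ says $\Phi_n(\theta,D_\beta)$, so $\beta\models\theta$. Moreover, $\beta$ is admissible. Otherwise it has a tag $W$ of the first kind, and by (4), $\mathsf{sum}(W,Y)$ is a $u$-class whose value under $h$ is at least $\beta$. So $\theta$ holds at an admissible limit below $\alpha$, contrary to its being a tag for $\alpha$. ∎

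**Lemma 3.3** (Selection). *There is a closed term $\mathsf{find}$ such that, whenever $|\sigma|<\infty$ and $m\in\mathrm N$, the term $\mathsf{find}\,\sigma\,m$ is a class and $h(\mathsf{find}\,\sigma\,m)>|\sigma|$.*

*Proof.* Let $(t_m)$ be a primitive recursive sequence in which every number occurs infinitely often. By the fixed-point theorem, choose $\mathsf{find}$ so that, with
$$Y=\lambda\rho.\,\mathsf{find}(\sigma\lor\rho)(m+1),\qquad X=\mathsf{hj}(\mathsf{step}(t_m,\sigma,Y)),$$
we have
$$\mathsf{find}\,\sigma\,m=\mathsf{sum}\bigl(\{i:i=0\lor(i=1\land\sigma\notin\mathsf{th}\,X)\},\ \lambda i.\,\mathsf d_{\mathsf N}X(\mathsf{find}\,\sigma\,(m+1))\,i\,0\bigr).$$
We use main induction on $\alpha=|\sigma|$. The side induction is on the least $d$ such that $t_{m+d}$ is a tag for $\alpha$, which exists by Lemma 2.10(2). Both inductions are for all $\sigma$ and $m$ at once. By the main hypothesis, $Y$ serves every $\rho\in D_\alpha$.

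If $d=0$, Lemma 3.2(2) shows that $X$ is a class with $h(X)>\alpha$. The index class is then $\{0\}$, and the claim follows.

If $d>0$, the side hypothesis applies at $m+1$ to every sentence whose least level is $\alpha$. Since $|\sigma\lor\rho|\le\alpha$ for all $\rho$, it follows that $Y$ serves every sentence. So $X$ is a class by Lemma 3.2(1). The side hypothesis also applies to $\mathsf{find}\,\sigma\,(m+1)$. Hence $\mathsf{find}\,\sigma\,m$ is a class. One of its summands has $h$-value above $\alpha$: the first if $\sigma\in\mathsf{th}\,X$, and the second otherwise. ∎

**Theorem 3.4.** *$\mathsf S_n$ interprets $\mathsf{KP}_n$.*

*Proof.* Assume that no level is a model of $\mathsf{KP}_n$. Take $\sigma=\bot$ and $Y=\lambda\rho.\,\mathsf{find}\,\rho\,0$. By Lemma 3.3, $Y$ serves all of $D_\infty$. If $\infty$ had a tag, Lemma 3.2(2) would give a class $a$ with $h(a)\ge\infty$, which is absurd. Apply Corollary 2.11. ∎

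### 3.3. Upper bound of $\mathsf S_n$

We work in $\mathsf{KP}_n$. Let $\Lambda$ be the set of closed $\lambda$-terms modulo $\beta$-conversion, with the dotted symbols, $\mathsf l$ and $\mathsf r$ as inert constants. Interpret the constants of $\mathsf{TON}$ by the usual $\lambda$-terms, and $\mathrm N$ by convertibility to a numeral. This structure is arithmetically definable. By the Church–Rosser theorem it satisfies $\mathsf{TON}$ and (UG).

Define a positive arithmetical operator $\Gamma$ on subsets of $\Lambda$. For KF and PT, $\Gamma(X)$ consists of the terms whose clause in Definition 2.1 has a true right-hand side for $V=X$. For VF, it consists of:

- the codes of true literals of $\mathsf{TON}$ and of logical theorems, with parameters from $\Lambda$;
- the codes obtained from $X$ by one application of the rule for $\to$ or $\forall$;
- $\dot{\mathsf T}x$ for $x\in X$, and $\dot\neg\dot{\mathsf T}x$ for $\dot\neg x\in X$.

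Call $X$ *closed* if $\Gamma(X)\subseteq X$.

A *request* is a term $\mathsf lf$, or a term $\mathsf r(\bar k,a,f)$ with $1\le k\le n$. The set $X$ *meets* the first if $\mathrm C_X(f)$, and the second if $\mathrm C_X(a)\land\tau_k^X(f)$. Define $Z_\alpha$ by recursion from $X=Z_{<\alpha}:=\bigcup_{\beta<\alpha}Z_\beta$.

- If $X$ is not closed, put $Z_\alpha=X\cup\Gamma(X)$.
- If $X$ is closed, *install* every request $u$ that $X$ meets and that was not installed earlier. That is, form $Z_\alpha$ by adding $ux$ for $x\in X$ and $\dot\neg(ux)$ for $x\notin X$.

Interpret $\mathrm T$ as $Z_\infty=\bigcup_\alpha Z_\alpha$, and $\mathrm U$ as the class of installed requests. The operator $\Gamma$ never produces the *universe literals* $ux$ and $\dot\neg(ux)$. So if $u$ is installed at $\alpha$, then $u$ is a class and $\mathrm T_u=Z_{<\alpha}$.

**Lemma 3.5.** *$Z_\infty$ is closed. If a formula of rank $n$ holds of given parameters for $\mathrm T=Z_\infty$, then it holds of them for some closed $Z_{<\alpha}$.*

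*Proof.* The class $Z_\infty$ is $\Sigma_1$. Hence positive formulas about it are $\Sigma$ formulas, and $\Sigma$-reflection shows that it is closed. This argument uses only $\mathsf{KP}$. An admissible set of height $\alpha$ computes $Z_\infty$ as $Z_{<\alpha}$, so that set is closed too.

Provably in $\mathsf{KP}$, a formula of rank $0$ translates to a $\Sigma_1$ formula, and one of rank $n\ge1$ to a $\Pi_{n+1}$ formula. Reflect the translation to an admissible set. ∎

**Lemma 3.6.** *Every $Z_\alpha$ is consistent. Every closed $Z_{<\alpha}$, as well as $Z_\infty$, satisfies the truth axioms.*

*Proof.* *KF and PT.* Each member of $Z_\alpha$ other than a universe literal lies in $\Gamma(Z_{<\alpha})$, and each term has at most one clause. So the closed sets in question satisfy both directions of the clauses.

Suppose that $Z_{<\alpha}$ is consistent and $x,\dot\neg x\in Z_\alpha$. By the clause for double negation, we may assume that $x$ is not a negation. It is not a universe literal, by construction. So $x,\dot\neg x\in\Gamma(Z_{<\alpha})$. Their clauses give either contradictory atomic facts or an inconsistent pair in $Z_{<\alpha}$.

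*VF.* A *precisification* of $X$ interprets $\mathrm U$ by any set, and $\mathrm T$ by a set that includes $X$ and omits every $x$ with $\dot\neg x\in X$. Sentences with the same code have the same value in each such interpretation, by Church–Rosser and induction on sentences.

We show by induction that $Z_\alpha$ is consistent and that each sentence coded in it holds in all precisifications of $Z_{<\alpha}$. The second assertion is preserved by every rule of $\Gamma$. For the first, the consistent set $Z_{<\alpha}$ is a precisification of itself. So $Z_\alpha$ does not contain the codes of both a sentence and its negation. Its only other members are universe literals, which cause no conflict.

It remains to check (Out) and the right-to-left directions of (Self). If $\dot{\mathsf T}x\in Z_\alpha$, the precisification $Z_\alpha$ shows that $x\in Z_\alpha$. If $\dot\neg\dot{\mathsf T}x\in Z_\alpha$, then $Z_\alpha\cup\{x\}$ is not a precisification of $Z_\alpha$, so $\dot\neg x\in Z_\alpha$. Finally, let $\ulcorner A\urcorner\in Z_\alpha$. Our interpretation of $\mathrm T$ and $\mathrm U$ is a class precisification of $Z_\alpha$, so $A$ holds in it by Fact 2.5. ∎

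**Lemma 3.7.** *The interpretation satisfies $\mathsf S_n$.*

*Proof.* Induction on $\mathrm N$ is inherited from $\mathsf{KP}$, and Lemma 3.6 gives the truth axioms for $\mathrm T$ and for the universes. Suppose the hypothesis of (Lim) or (Uni$_k$) holds. By Lemma 3.5, a closed stage meets the corresponding request $u$, so $u$ is installed. Then $\mathrm T_u$ meets the request. A $u$-class $a$ satisfies $a\sqsubset u$, since $\mathrm T_u\subseteq\mathrm T$ and $\mathrm T$ is consistent. This proves those axioms.

For (PI), let $B$ satisfy the hypotheses. We show by induction on $\alpha$ that $z\in Z_\alpha$ implies $B(z)$, and also $B(y)$ if $z=\dot\neg y$. If $z$ enters through $\Gamma$, its clause and the induction hypothesis supply a premise of the corresponding rule for $B$. The side conditions hold because $Z_{<\alpha}\subseteq\mathrm T$ and $\mathrm T$ is consistent. If $z$ is $\mathsf lfy$ or its negation, then $f$ is a $Z_{<\alpha}$-class, so $\forall x\,B(fx)$. If $z$ is $\mathsf rcy$ or its negation, then $\mathrm U(\mathsf rc)$; this case does not arise for $n=0$.

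For (LU), run the same induction below the stage at which $u$ is installed, with $\mathrm T_u$ in the side conditions. The universe literals encountered there are covered directly by the hypotheses. For (LU$^{\rm PT}$), do the same with the single assertion $B(z)$. ∎

Theorem 3.4 and Lemma 3.7 give the first main result.

**Theorem 3.8.** *For each of the five theories $\mathsf S$ and every $n\ge0$, the theory $\mathsf S_n$ is equivalent to $\mathsf{KP}_n$.*

## 4. Truth theories over Peano arithmetic

### 4.1. System $\mathsf{VFR}_n$

In this section the language is that of arithmetic, with symbols for the syntactic primitive recursive functions and one further predicate $\mathrm T$. Codes are Gödel numbers. We take Cantini's theory $\mathsf{VF}$ [4] in the form given in [6]. It consists of $\mathsf{PAT}$, that is, $\mathsf{PA}$ with induction for the whole language, and the following axioms.

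- (V1) A closed equation or inequation is in $\mathrm T$ exactly when it holds.
- (V2) The axioms of $\mathsf{PAT}$, including the logical ones, are in $\mathrm T$.
- (V3) $\mathrm T$ is closed under the $\omega$-rule.
- (V4) $\mathrm T(x)\to\mathrm T\ulcorner\mathrm T(\dot x)\urcorner$.
- (V5) $\mathrm{Sent}(x)\land\mathrm T\ulcorner\neg\mathrm T(\dot x)\urcorner\to\mathrm T(\dot\neg x)$.
- (V6) $\mathrm T$ is closed under modus ponens.
- (V7) $\mathrm T\ulcorner\neg(\mathrm T(\dot x)\land\mathrm T(\dot\neg\dot x))\urcorner$.
- (V8) $\mathrm T\ulcorner\mathrm T(\dot x)\to\mathrm{Sent}(\dot x)\urcorner$.
- (V9) $\mathrm T\ulcorner A(\dot x)\urcorner\to A(x)$, for each formula $A$.

For the code $u$ of a formula with one free variable, let $ux$ be the code of its instance at the numeral of $x$. Define $\mathrm T_u$, $\mathrm C$, ranks and $A^u$ as before. The formula $\mathrm U(u)$ now abbreviates: $\mathrm C(u)$, $\mathrm T_u\subseteq\mathrm T$, and $\mathrm T_u$ satisfies (V1)–(V8). Quoted occurrences of $\mathrm T$ are left unchanged.

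**Definition 4.1.** $\mathsf{VFR}_n$ is $\mathsf{VF}$ with the schema
$$A(\vec x)\to\exists u\,(\mathrm U(u)\land A^u(\vec x))\qquad(A\text{ of rank }n).$$

In words, whatever holds of truth already holds of some totally defined part of truth.

### 4.2. Lower bound of $\mathsf{VFR}_n$

By (V4) and (V7), $V(\dot\neg x)$ implies $V\ulcorner\neg\mathrm T(\dot x)\urcorner$, where $V$ is $\mathrm T$ or a universe. Reflecting the rank $0$ formula $\mathrm C(b)$ shows that every class is a class in some universe. Hence Lemma 2.6(1),(2) and the VF argument of Lemma 2.7 apply, with that universe in place of $\mathsf lb$. So Section 2.4 is available. The same argument shows that a class relation $b$ is well-founded exactly when $\forall x\,\mathrm T\ulcorner I(b,x)\urcorner$.

For a class $a$, the statement $|\rho|<h(a)$ is $\Pi^1_1$. It therefore expresses the well-foundedness of a class $b(a,\rho)$ that is elementary in $a$ and has a code primitive recursive in $a$ and $\rho$. Thus the rank $0$ formula
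$$E(\rho):\equiv\exists a\,(\mathrm C(a)\land\forall x\,\mathrm T\ulcorner I(b(a,\rho),x)\urcorner)$$
defines $D_\infty$.

Let $u$ be a universe. By positivity, $E^u(\rho)$ implies $|\rho|<h(a)$ for some $u$-class $a$. All objects are now numbers, so the join of all $u$-classes is a set of numbers elementary in $u$. Hence
$$\{\rho:E^u(\rho)\}\subseteq D_\gamma\quad\text{for some level }\gamma.\tag{5}$$

**Theorem 4.2.** *$\mathsf{VFR}_n$ interprets $\mathsf{KP}_n$.*

*Proof.* Assume that no level is a model of $\mathsf{KP}_n$. If $W\subseteq D_\infty$ is recursively enumerable, reflect $\forall\rho\in W\,E(\rho)$. By (5), $W\subseteq D_\gamma$ for some level $\gamma$. So $\infty$ has no tag of the first kind, and $E(\rho_W)$ holds for every such $W$.

Now let $n\ge1$, and let $\theta\in\mathcal P_n$ hold in $L$. The following three statements are true and have rank $n$; in the last, $W$ ranges over recursively enumerable sets by their indices.
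$$\Phi_n(\theta,E),$$
$$\forall\rho,\rho'\,(E(\rho)\to E(\rho')\lor E(\rho\lhd\rho')),$$
$$\forall W\,(\forall\rho\in W\,E(\rho)\to E(\rho_W)).$$
Reflect their conjunction to $u$, and put $D=\{\rho:E^u(\rho)\}$. By the second statement, $\rho\in D$ and $|\rho'|\le|\rho|$ imply $\rho'\in D$. With (5) and Lemma 2.10(1), this gives $D=D_\beta$ for some level $\beta$.

If $W$ were a tag of the first kind for $\beta$, the third statement would give $\rho_W\in D_\beta$, whereas $|\rho_W|=\beta$. So $\beta$ is an admissible limit. By the first statement, $\beta\models\theta$. Thus $\infty$ has no tag of the second kind either, and Corollary 2.11 applies. ∎

### 4.3. Upper bound of $\mathsf{VFR}_n$

We repeat the construction of Section 3.3, with truth-tellers in place of universe literals. By diagonalisation, choose a term $d(v,w)$ such that $d(e,y)$ is the code of the sentence $\mathrm T(d(\bar e,\bar y))$. Let $u_e$ be the code of $\mathrm T(d(\bar e,w))$, so that $u_ey=d(e,y)$.

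Let $\Gamma$ generate sentences by the closure conditions in (V1)–(V4) and (V6)–(V8). A request is a number $e=\langle A,\vec x\rangle$ with $A$ of rank $n$. The set $X$ meets it if $(\omega,X)\models A(\vec x)$. Installing $e$ at a closed stage $X$ adds $d(e,y)$ for $y\in X$ and $\dot\neg d(e,y)$ for $y\notin X$. Lemma 3.5 holds with the same proof.

A precisification of $X$ is now a set of sentences that includes $X$ and contains no pair $x,\dot\neg x$. We prove the following three statements by simultaneous induction.

1. $Z_\alpha$ is consistent.
2. Its members hold in all of its precisifications.
3. It contains neither $d(e,y)$ nor $\dot\neg d(e,y)$ unless $e$ has been installed.

At a $\Gamma$-step from $X=Z_{<\alpha}$, all new sentences hold in every precisification of $X$, including $X$ itself. This gives statements 1 and 2. If $d(e,y)\in\Gamma(X)$, its truth in $X$ says that $d(e,y)\in X$. If $\dot\neg d(e,y)\in\Gamma(X)$, then $X\cup\{d(e,y)\}$ is not a precisification, so $\dot\neg d(e,y)\in X$. This gives statement 3.

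At an installation step, we add one literal for each of certain undecided truth-tellers. Since $X$ is closed under logic, it does not contain their double negations either. So consistency is preserved. Each added literal holds in every consistent set containing it, which gives statement 2.

Consequently every closed stage, and $Z_\infty$, satisfies (V1)–(V8). Only (V5) needs comment. If $x$ is a sentence and $\ulcorner\neg\mathrm T(\dot x)\urcorner\in Z_\alpha$, then $Z_\alpha\cup\{x\}$ is inconsistent. So either $\dot\neg x\in Z_\alpha$, or $x=\dot\neg y$ with $y\in Z_\alpha$. In both cases $\dot\neg x$ belongs to every closed superset.

Axiom (V9) follows from statement 2 and Fact 2.5. Finally, suppose that $A(\vec x)$ has rank $n$ and holds. By Lemma 3.5, $e=\langle A,\vec x\rangle$ is installed at a closed stage $X$ that meets it. Then $\mathrm T_{u_e}=X$, so $\mathrm U(u_e)$ and $A^{u_e}(\vec x)$ hold. We have proved:

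**Theorem 4.3.** *For every $n\ge0$, $\mathsf{VFR}_n$ is equivalent to $\mathsf{KP}_n$. In particular, $\mathsf{VFR}_0$ has the strength of $\mathsf T_0$. The theory $\mathsf{VF}$ with reflection for all formulas has the strength of $\mathsf{KP}$ with full first-order reflection.*

## 5. Extension by uniform reflection

### 5.1. The schema and its lower bound

We return to Frege structures. The reflection principles so far concern one statement at a time. We now ask for a universe that is correct about a whole sequence of statements, as in the Lévy–Montague reflection theorem.

**Definition 5.1.** The schema $\mathsf{UR}_k$ consists of the formulas
$$\forall\vec z\,\exists u\,\bigl(\mathrm U(u)\land\forall x\in\mathrm N\,(A(x,\vec z)\leftrightarrow A^u(x,\vec z))\bigr)\qquad(A\text{ of rank }k).$$

This principle has no direct version over $\mathsf{PA}$. There every object is a number, so the instance for $\mathrm T(x)$ would make $\mathrm T$ a class, and Russell's paradox would follow.

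**Lemma 5.2.** *$\mathsf S^*+\mathsf{UR}_k$ interprets $\Pi^1_{k+2}\text{-}\mathsf{CA}+\mathsf{BI}$.*

*Proof.* Interpret sets of numbers as in Section 2.3, where bar induction was proved. A $\Pi^1_1$ statement about classes is membership in a hyperjump, so it has the form $\mathrm T(t)$. Hence a $\Sigma^1_2$ statement has the form $\exists a\,(\mathrm C(a)\land\mathrm T(t))$, of rank $0$. A $\Pi^1_3$ statement has the form $\forall a\,(\mathrm C(a)\to B)$ with $B$ of rank $0$, so it has rank $1$. For $j\ge1$, a $\Pi^1_{j+3}$ statement has the form $\forall a\,(\mathrm C(a)\land B\to0=1)$ with $B\in\Pi^1_{j+2}$, so inductively it has rank $j+1$.

Thus every $\Pi^1_{k+2}$ formula, or its negation, is equivalent to some $A$ of rank $k$. By $\mathsf{UR}_k$, it agrees on $\mathrm N$ with some $A^u$. Now apply Lemma 2.6(2). ∎

### 5.2. Upper bound

We use a standard consequence of [20, Sections VII.3–VII.7].

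**Fact 5.3.** *$\Pi^1_{k+2}\text{-}\mathsf{CA}+\mathsf{BI}$ interprets, preserving arithmetical statements, the extension of $\mathsf{KP}$ by these axioms: every set is countable, and every set belongs to a transitive $\Sigma_{k+1}$-elementary submodel of the universe.*

To obtain it, pass to the constructible sets, where every set lies in a countable coded $\beta_{k+2}$-model, and then use the interpretation by trees. The submodels in Fact 5.3 are admissible, so this theory contains $\mathsf{KP}_0$. We work in it.

The model of Section 3.3 has too few names, so we enlarge it. Add inert constants $v_i$ for $i\in\omega$ and $c_\xi$ for all ordinals $\xi$, and call them *atoms*. The closed terms now form a proper class $\Lambda$, with equality interpreted by conversion. Let $\Lambda_\alpha$ be the set of terms containing no $c_\xi$ with $\xi\ge\alpha$.

An *$\alpha$-permutation* is a finite permutation of atoms that fixes every $c_\xi$ with $\xi<\alpha$. Since there are infinitely many $v_i$, we have:

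> (†) Given finitely many terms, some $\alpha$-permutation moves all of them into $\Lambda_\alpha$ and fixes those already in $\Lambda_\alpha$.

So a class $X$ invariant under $\alpha$-permutations is determined by the set $X\cap\Lambda_\alpha$. By the Tarski–Vaught test,
$$(\Lambda_\alpha,X\cap\Lambda_\alpha)\prec(\Lambda,X).\tag{6}$$
This remains true for formulas that also quantify over finite sequences of terms, as the VF operator does.

Run the construction of Section 3.3 with one change. At a closed stage $\alpha$, the requests $\mathsf lf$ are treated as before, and the only other term installed is $\mathsf rc_\alpha$. By induction, $Z_{<\alpha}$ is invariant under $\alpha$-permutations. By (6), the construction is therefore a $\Sigma$-recursion on the sets $Z_{<\alpha}\cap\Lambda_\alpha$, and it is absolute for admissible sets.

**Lemma 5.4** (in $\mathsf{KP}$). *A positive formula holds in $(\Lambda,Z_\infty)$ if and only if it holds in some $(\Lambda,Z_{<\alpha})$.*

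*Proof.* We use induction on the formula. Only the universal quantifier needs an argument. Suppose that for every $y\in\Lambda$, the formula $A(\vec x,y)$ holds in some $(\Lambda,Z_{<\beta})$. By (6) this is a $\Sigma_1$ condition on $y$.

Iterating $\Sigma$-collection $\omega$ times, we find a limit ordinal $\alpha$ with $\vec x\in\Lambda_\alpha$ such that $A(\vec x,y)$ holds in $(\Lambda,Z_{<\alpha})$ for all $y\in\Lambda_\alpha$. By (†) and invariance, it holds there for all $y\in\Lambda$. ∎

It follows that $Z_\infty$ is closed. Applying the lemma inside an admissible set of height $\alpha$, and using (6), shows that $Z_{<\alpha}$ is closed too. Moreover, provably in $\mathsf{KP}$, formulas of rank $0$ translate to $\Sigma_1$ formulas. Hence formulas of rank $k\ge1$ translate to $\Pi_{k+1}$ formulas.

**Lemma 5.5.** *This interpretation satisfies $\mathsf S^*+\mathsf{UR}_k$.*

*Proof.* By (6), the first $\beta$ stages restricted to the countable set $\Lambda_\beta$ form a construction of the kind treated in Section 3.3. The proofs of consistency, of the compositional clauses and of (Self) in Lemma 3.6 did not depend on which terms $\mathsf rc$ are installed. They therefore apply here, and transfer to $\Lambda$ by (6). The axiom (Lim) follows from Lemma 5.4 and the unboundedness of the closed stages. The induction schemata are proved as in Lemma 3.7.

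For (Out), let $\ulcorner A\urcorner\in Z_\alpha$, and take $\beta>\alpha$ with the parameters of $A$ in $\Lambda_\beta$. Let $B$ say that $A$ holds if $\mathrm T$ and $\mathrm U$ respect conversion and form a precisification of $Z_\alpha$. Then $B$ holds over $(\Lambda_\beta,Z_\alpha\cap\Lambda_\beta)$ for all sets. So it has a cut-free derivation as in Fact 2.5.

We show by induction on this derivation that, for each sequent $\Delta$ and each $(\alpha+1)$-permutation $\pi$, the sequent $\pi\Delta$ contains a formula true in the full model. Initial sequents are handled by the invariance of $Z_\alpha$, and the only other case needing an argument is the $\forall$-rule. Given $y\in\Lambda$, use (†) to find a $\beta$-permutation $\pi'$ that fixes the parameters of $\Delta$ and has $\pi'\pi^{-1}y\in\Lambda_\beta$. Apply the induction hypothesis to the premise for that term, with the permutation $\pi\pi'^{-1}$. This gives the instance for $y$, or a true side formula. Thus $B$, and hence $A$, holds in the full model.

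Finally, let $A$ have rank $k$, and fix $\vec z$. Choose a transitive $\Sigma_{k+1}$-elementary submodel $M$ containing $\vec z$, and let $\alpha$ be its height. Then $Z_{<\alpha}$ is closed, so $u=\mathsf rc_\alpha$ is a universe with $\mathrm T_u=Z_{<\alpha}$. For every numeral $x$,
$$(\Lambda,Z_\infty)\models A(x,\vec z)\iff(\Lambda_\alpha,Z_{<\alpha}\cap\Lambda_\alpha)\models A(x,\vec z)\iff(\Lambda,Z_{<\alpha})\models A(x,\vec z).$$
The first equivalence is the elementarity of $M$, and the second is (6). The last statement is $A^u(x,\vec z)$. ∎

Since $\mathsf Z_2$ proves bar induction, Lemmas 5.2 and 5.5 give:

**Theorem 5.6.** *For each of the five theories $\mathsf S$ and every $k\ge0$, the theory $\mathsf S^*+\mathsf{UR}_k$ is equivalent to $\Pi^1_{k+2}\text{-}\mathsf{CA}+\mathsf{BI}$. With uniform reflection for all ranks, it has the same arithmetical theorems as $\mathsf Z_2$.*

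## 6. Conclusion

**Conclusion 6.1.** *Let $\mathsf S$ be any of $\mathsf{KFUPI}$, $\mathsf{PTUPI}$, $\mathsf{KFLU}$, $\mathsf{PTLU}$ and $\mathsf{VFU}$.*

- *$\mathsf S_1$, the extension by the Mahlo principle, is equivalent to $\mathsf{KPM}$.*
- *For $n\ge2$, $\mathsf S_n$ is equivalent to $\mathsf{KP}+\Pi_{n+1}\text{-}\mathsf{Ref}$.*
- *For every $n\ge0$, the theory $\mathsf{VFR}_n$ over Peano arithmetic is equivalent to $\mathsf S_n$.*
- *For every $k\ge0$, $\mathsf S^*+\mathsf{UR}_k$ is equivalent to $\Pi^1_{k+2}\text{-}\mathsf{CA}+\mathsf{BI}$.*

Two questions are not settled here. First, the proof of Lemma 3.2 uses the fact that the components of a join in a universe belong to that universe. Universes in explicit mathematics need not have this property, so our argument does not give lower bounds for the systems of [14] themselves. Second, our theories over $\mathsf{PA}$ are supervaluational and stop at first-order reflection. It would be interesting to find a comparable principle over $\mathsf{PA}$ that reaches $\Pi^1_2$ comprehension.
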